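# A combinatorial formula for the Wu classes at odd primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** — We give a closed local formula for the Steenrod homology operations at an odd prime $p$. Applied to the fundamental cycle of a triangulated manifold, it represents all normal Wu classes, and in particular all dual Pontryagin classes modulo 3. The coefficient of a simplex is a weighted count of the ways in which $p$ facets containing it interleave into a colourful word.

### Une formule combinatoire pour les classes de Wu aux nombres premiers impairs

**Résumé.** — Nous donnons une formule locale fermée pour les opérations de Steenrod en homologie modulo un nombre premier impair. Elle fournit des cycles explicites représentant les classes de Wu normales d'une variété triangulée.

## Version française abrégée

1\) *La formule* — Soit $z$ un cycle modulo $p$ d'un complexe simplicial à sommets ordonnés. On attribue des couleurs distinctes à $p$ simplexes de $z$, puis on lit leurs sommets dans l'ordre croissant. On retient les mots de couleurs formés de permutations successives qui se chevauchent en une lettre. Leur décompte pondéré définit une chaîne $S_r(z)$ (formule (1)).

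2\) **Théorème** — *La chaîne $S_r(z)$ est un cycle, et $\langle x,S_r(z)\rangle=\langle\chi(P^r)x,z\rangle$ pour toute classe de cohomologie $x$.*

3\) **Théorème** — *Pour une variété triangulée fermée orientée $M$, le cycle $S_r[M]$ est dual de la classe de Wu normale $\bar q_r$.*

---

The characteristic classes of a triangulated manifold should be readable from the stars of its simplices. Modulo 2, this is achieved by Whitney's formula for the tangential classes (cf. [7]) and by the formula of Banchoff and McCrory for the normal classes (cf. [1]). Over the rationals, there are the formulas of Gelfand–MacPherson and Gaifullin (cf. [6], [5]), which have denominators. At an odd prime, Levitt and Rourke proved that local formulas exist once the vertices are ordered (cf. [9]), but their argument does not produce one. This note gives a closed formula for the normal Wu classes, at every odd prime and in every degree. We know of no earlier one.

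## §1. Results

**1.1)** *The Wu classes* — We fix an odd prime $p$ and put $h=(p-1)/2$. All coefficients are in $\mathbf F_p$. Let $P=\sum P^r$ be the total Steenrod power and $\chi(P)=\sum\chi(P^r)$ its inverse.

Let $M$ be a closed oriented $\mathbf F_p$-homology manifold. The class $v=\sum v_r$ is defined by $\langle Px,[M]\rangle=\langle xv,[M]\rangle$. The *tangential* and *normal Wu classes* are the components $q_r$ and $\bar q_r$, of degree $2r(p-1)$, of $q=Pv$ and $\bar q=q^{-1}$.

If $M$ is smooth with total Pontryagin class $\prod(1+x_j^2)$, then $q=\prod(1+x_j^{p-1})$ (cf. [10, §19]). Thus for $p=3$ these are the Pontryagin classes and the dual Pontryagin classes.

**1.2)** *Colourful words* — The elements of $A=\{1,\dots,p\}$ are called colours. For a word of length $p$ in $A$, let $\operatorname{sgn}$ be its signature if it is a permutation, and $0$ otherwise. We set
$$\alpha_l(a_0a_1\cdots a_{l(p-1)})=\prod_{k=0}^{l-1}\operatorname{sgn}\big(a_{k(p-1)}\cdots a_{(k+1)(p-1)}\big),$$
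and $\alpha_l=0$ on words of any other length. In particular $\alpha_0(a)=1$. A word is *colourful* when this product is non-zero. For example, if $p=3$ then $\alpha_2(13231)=\operatorname{sgn}(132)\operatorname{sgn}(231)=-1$.

**1.3)** *The formula* — Let $K$ be a finite simplicial complex whose vertex set $V$ is totally ordered. Simplices are oriented by this order. Fix $n,r\ge0$, put $N=p(n+1)$ and $s=n+1-2r(p-1)$, and assume $s\ge 1$.

Consider $n$-simplices $\tau_1,\dots,\tau_p$, not necessarily distinct, whose intersection $\sigma$ has exactly $s$ vertices. A *pattern* on them is an enumeration
$$L=\big((x_1,a_1),\dots,(x_N,a_N)\big)$$
of the pairs $(x,a)$ with $x\in\tau_a$, such that

- $x_1<\dots<x_s$ are the vertices of $\sigma$;
- $x_{s+1}\le\dots\le x_N$.

Let $\operatorname{sgn}(L)$ be the signature of the permutation that sorts $L$ by colour, and then by vertex within each colour. Let $m_x$ be the number of occurrences of $x$ among $x_{s+1},\dots,x_N$. We have $m_x\le p-1$, so we can define
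$$\omega(L)=\frac{\operatorname{sgn}(L)\;\alpha_{n+1+2r}(1\,a_{s+1}\cdots a_N)}{\prod_x m_x!}\in\mathbf F_p .$$
For an $n$-chain $z=\sum z(\tau)\tau$, we put
$$S_r(z)=(-1)^{h\left(r+\binom{n+1}2\right)}\sum_{\tau_1,\dots,\tau_p}\ \sum_L\ \omega(L)\,z(\tau_1)\cdots z(\tau_p)\cdot\sigma .\tag{1}$$
The formula is *local*: the coefficient of $\sigma$ depends only on the restriction of $z$ to the ordered star of $\sigma$.

**1.4) Theorem** — *Let $z$ be an $n$-cycle of $K$. Then:*

*(1) the chain $S_r(z)$ is a cycle, and $S_0(z)=z$;*

*(2) we have $\langle x,S_r(z)\rangle=\langle\chi(P^r)x,z\rangle$ for every $x\in H^{n-2r(p-1)}(K)$.*

Assertion (1) is established in section 2 and assertion (2) in section 3. For manifolds we obtain:

**1.5) Theorem** — *Let $K$ triangulate a closed oriented $\mathbf F_p$-homology manifold $M$, with fundamental cycle $[M]$.*

*(1) The cycle $S_r[M]$ is Poincaré dual to $\bar q_r$.*

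*(2) The local cycles defined by $Z_0=[M]$ and $Z_r=-\sum_{i=1}^rS_i(Z_{r-i})$ are Poincaré dual to the classes $v_r$.*

*Proof:* The map $P$ is multiplicative and $P(v^{-1})=\bar q$. Therefore
$$\langle x\bar q,[M]\rangle=\big\langle P\big(\chi(P)x\cdot v^{-1}\big),[M]\big\rangle=\langle\chi(P)x,[M]\rangle,$$
and (1) follows from theorem 1.4. The relation $\sum_iP^{r-i}\chi(P^i)=0$ for $r>0$ gives $\langle x,Z_r\rangle=\langle P^rx,[M]\rangle$ by induction, which is (2).

For instance, take $p=3$ and $r=1$, so that every non-zero weight is $\pm1$. The first Pontryagin class modulo 3 is dual to
$$(-1)^{\binom{n+1}2}\sum\omega(L)\,[M](\tau_1)\,[M](\tau_2)\,[M](\tau_3)\cdot\sigma,$$
summed over the patterns on triples of facets meeting in a simplex $\sigma$ of codimension 4.

The other classes follow by linear algebra inside stars. For them we obtain an explicit local procedure, but not a closed count like (1).

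**1.6) Corollary** — *Every polynomial in the Wu classes of $M$ is represented by an explicit cocycle on the barycentric subdivision $K'$. Its value on $(\sigma_0\subset\dots\subset\sigma_k)$ depends only on the oriented, ordered star of $\sigma_0$.*

*Proof:* Let $C^\vee\subset C_*(K')$ be the complex of dual cells $\sigma^\vee$. Poincaré duality turns a cycle of even codimension on $K$ into the cocycle on $C^\vee$ with the same coefficients (cf. [11, §§64–65]). The cells $\tau^\vee$ with $\tau\supset\sigma$ span a subcomplex $C^\vee(\sigma)$ with the homology of a point.

We define a chain map $g:C_*(K')\to C^\vee$ by induction on dimension. For $\gamma=(\sigma_0\subset\dots\subset\sigma_k)$, let $g(\gamma)$ be the lexicographically first chain of $C^\vee(\sigma_0)$ with boundary $g(\partial\gamma)$, or with augmentation $1$ if $k=0$. It is found by Gaussian elimination.

By acyclic carriers, $g$ induces the inverse of the inclusion in homology. Hence $\gamma\mapsto\langle S_r[M],g(\gamma)\rangle$ is a cocycle representing $\bar q_r$, and it is local in the stated sense. The Alexander–Whitney product preserves this property. Finally, the $q_r$ are polynomials in the $\bar q_i$.

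## §2. The interleaving of simplices

**2.1)** *The algebra of words* — Let $Y$ be the free associative algebra on $A$, graded by length, with the graded derivation $\partial$ that sends each letter to $1$. The group $G=\mathbf Z/p$ acts on $Y$ by permuting the colours cyclically. It acts freely on non-empty words.

Give a word of length $\ell\ge1$ the degree $\ell-1$. Then $W=Y/Y_0$ is the chain complex of the contractible simplicial set $E$ of tuples of colours, that is, the homogeneous bar resolution of $G$.

We write $H^*(G)=\Lambda(u)\otimes\mathbf F_p[t]$, where $t$ is the Euler class of the plane rotation of angle $2\pi/p$. We also put
$$\zeta=\frac1{(p-1)!}\sum_{\pi\in\Sigma_p}\operatorname{sgn}(\pi)\,\pi(2)\cdots\pi(p)\in Y_{p-1}.$$
This element is $G$-invariant, because a $p$-cycle is even.

**2.2) Lemma** — *(1) The cochain $\alpha_l$ is $G$-invariant and satisfies $\alpha_l\partial=0$. It represents $e^l$, where $e\in H^{p-1}(G)$ satisfies $e=\pm h!\,t^h$. In particular $-t^{p-1}=(-1)^he^2$.*

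*(2) We have $\alpha_{l+1}(w\zeta)=\alpha_l(w)$ for every non-empty word $w$.*

*Proof:* Sending each colour to the corresponding vertex defines an equivariant map $|E|\to\Delta^{p-1}$, affine on simplices. The cochain $\alpha_1$ is the pullback of the orientation cocycle of $(\Delta^{p-1},\partial\Delta^{p-1})$. It therefore represents the Euler class of the reduced regular representation.

This representation is the sum of the rotations of angles $2\pi k/p$ for $1\le k\le h$, whence $e=\pm h!\,t^h$. Wilson's theorem gives $(h!)^2=(-1)^{h+1}$. By definition, $\alpha_l$ is the $l$-th cup power of $\alpha_1$. This proves (1).

For (2), a term of $\zeta$ contributes only if $\pi(1)$ is the last letter of $w$. There are $(p-1)!$ such terms, and each contributes $\alpha_l(w)/(p-1)!$.

**2.3)** *The interleaving morphism* — For a set $X$, let $\Lambda(X)$ be the exterior algebra on $X$, with the graded derivation sending each generator to $1$. Let $\tilde C\subset\Lambda(V)$ be spanned by the simplices of $K$, including the empty one. Then $\bar C=\tilde C/\tilde C_0$ is the chain complex $C=C_*(K)$, regraded by number of vertices.

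We embed $\tilde C^{\otimes p}$ equivariantly in
$$\Lambda(V\times A)=\bigotimes_{x\in V}\Lambda(\{x\}\times A),$$
by sending $\tau_1\otimes\dots\otimes\tau_p$ to the product of the pairs $(x,a)$ with $x\in\tau_a$, sorted by colour and then by vertex.

For each vertex $x$, we define a map $\phi_x$ from $\Lambda(\{x\}\times A)$ to the differential graded algebra $\Lambda(V)\otimes Y$ by
$$\phi_x\big((x,b_1)\cdots(x,b_k)\big)=1\otimes\frac1{k!}\sum_{\pi\in\Sigma_k}\operatorname{sgn}(\pi)\,b_{\pi(1)}\cdots b_{\pi(k)}\qquad(k<p),$$
$$\phi_x\big((x,1)\cdots(x,p)\big)=x\otimes\zeta .$$
Let $\Phi$ be the product of the maps $\phi_x$, taken in increasing order of $x$.

**2.4) Lemma** — *We have $\partial\zeta=0$. The map $\Phi$ induces an equivariant chain map $\Phi:\bar C^{\otimes p}\to\bar C\otimes Y$, and*
$$\Phi(\tau_1\otimes\dots\otimes\tau_p)=(\tau_1\cap\dots\cap\tau_p)\otimes\sum_L\frac{\operatorname{sgn}(L)}{\prod_x m_x!}\,a_{s+1}\cdots a_N .$$
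*Here $L$ runs over the enumerations described in 1.3, for simplices of arbitrary dimensions.*

*Proof:* Let $0<k<p$. In the boundary of the antisymmetrization of $b_1\cdots b_k$, each word omitting $b_i$ occurs $k$ times, always with the sign it has in $(-1)^{i-1}$ times the antisymmetrization of the other letters. So $\phi_x$ commutes with $\partial$ in degrees less than $p$.

The boundary of $(x,1)\cdots(x,p)$ is sent to $1\otimes\zeta$. It follows that $\partial\zeta=0$, and then that $\partial(x\otimes\zeta)=1\otimes\zeta$. Thus each $\phi_x$ is a chain map, and it is equivariant. The same holds for their product $\Phi$.

The factor $\phi_x$ contributes the generator $x$ exactly when $x$ lies in every $\tau_a$. If some $\tau_a$ is empty, the image lies in $\tilde C_0\otimes Y$. Hence $\Phi$ passes to the quotients.

To expand the product, one chooses for each vertex an ordering of the colours it carries. For a common vertex, the first pair is replaced by $x$, and the others by their colours. The generators $x$ are then moved to the front. Pairs, vertices and letters all have odd degree, so the resulting sign is $\operatorname{sgn}(L)$.

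**2.5)** *The cycles* — For $l\ge1$, put $\lambda_l(w)=\alpha_l(1w)$, where the colour $1$ is written in front of the word $w$. For an $n$-cycle $z$, put
$$T_r(z)=(\mathrm{id}\otimes\lambda_{n+1+2r})\,\Phi(z^{\otimes p}).$$
By lemma 2.4,
$$S_r(z)=(-1)^{h\left(r+\binom{n+1}2\right)}T_r(z).\tag{2}$$

**2.6) Lemma** — *(1) The form $\lambda_l$ vanishes on $\partial(Y^G)$. Every cycle $y\in Y^G$ of length $l(p-1)$ is homologous in $Y^G$ to $\lambda_l(y)\,\zeta^l$.*

*(2) The chain $S_r(z)$ is a cycle, and $S_0(z)=z$.*

*Proof:* Let $b\in Y^G$ have positive length. Since $\partial(1b)=b-1\,\partial b$, we have $\lambda_l(\partial b)=\alpha_l(b)$. This is zero, because $b$ is a combination of orbit sums with $p$ terms and $\alpha_l$ is invariant.

In positive lengths, the norm identifies the coinvariants of $Y$ with $Y^G$. The homology of $Y^G$ in length $l(p-1)\ge2$ is thus $H_{l(p-1)-1}(G)=\mathbf F_p$. Lemma 2.2 gives $\lambda_l(\zeta^l)=1$, and (1) follows.

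Since $p$ is odd, $z^{\otimes p}$ is an invariant cycle. So $\Phi(z^{\otimes p})$ is a cycle of $\bar C\otimes Y^G$, and $T_r(z)$ is a cycle by (1).

For $r=0$, only the tuples $(\tau,\dots,\tau)$ contribute. Transposing a $p\times(n+1)$ array of odd elements gives
$$\Phi(\tau^{\otimes p})=(-1)^{\binom p2\binom{n+1}2}\,\tau\otimes\zeta^{n+1}.$$
As $\binom p2\equiv h\pmod 2$ and $z(\tau)^p=z(\tau)$, formula (2) yields $S_0(z)=z$.

**2.7)** *Remarks:* For $p=2$ the colourful words are the alternating words, and one is led to count pairs of facets whose vertices alternate, in the manner of [1]. For general $p$, colourful words are those that describe the Tverberg partitions of stretched point sequences (cf. [3]).

Extracting Steenrod operations from the cyclic symmetry of $K^p$ goes back to Smith and Wu (cf. [13]). Cochain formulas at odd primes are given in [8]. The work closest to ours is that of Cantero-Morán and Medina-Mardones (cf. [4]), who construct stable power operations on cochains from the duality of the augmented simplex. What is added here is the closed form (1), acting directly on cycles.

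The next section builds chain maps by concatenating simplices of the bar resolution. This device is used for chain homotopies in [2].

## §3. The comparison with the Steenrod operations

**3.1)** *The equivariant diagonal* — We use the classical construction of [12, chapter VII]. The complex $\operatorname{Hom}_G(W\otimes C^{\otimes p},\mathbf F_p)$ computes $H_G^*(K^p)$. Let $\Delta$ be the full simplex on $V$. There is an equivariant chain map
$$D:W\otimes C_*(\Delta)\to W\otimes C_*(\Delta)^{\otimes p}$$
which sends $W\otimes\sigma$ into $W\otimes C_*(\sigma)^{\otimes p}$, and $w\otimes x$ to $w\otimes x^{\otimes p}$ for a vertex $x$. On the subcomplex $K$ it induces the restriction to the diagonal
$$D^*:H^*_G(K^p)\to H^*(G)\otimes H^*(K).$$
We need two facts.

(a) The map $D^*$ is $H^*(G)$-linear. It is injective in degrees greater than $p\dim K$, because $G$ acts freely away from the diagonal.

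(b) For a cocycle $x$ of degree $d$, let $\mathcal P(x)$ be the class of $\varepsilon\otimes x^{\otimes p}$, where $\varepsilon$ is the augmentation of $W$. The definition of the reduced powers reads
$$D^*\mathcal P(x)=c\sum_{0\le 2i\le d}(-1)^i\,t^{h(d-2i)}P^ix+uR,$$
with $c\ne0$ and $R\in\mathbf F_p[t]\otimes H^*(K)$. By lemma 2.2, this can be written
$$D^*\mathcal P(x)=c'\sum_{0\le 2i\le d}(-1)^{hi}\,e^{d-2i}P^ix+uR,\qquad c'\ne0 .\tag{3}$$

**3.2)** *The morphisms $\Theta_j$* — From now on $j$ is a sufficiently large integer. The graded Leibniz rule and lemma 2.2 show that
$$\Theta_j(w\otimes c)=-(\mathrm{id}\otimes\alpha_{j+1})\big((1\otimes w)\cdot\Phi(c)\big)$$
defines an invariant map $Y\otimes\bar C^{\otimes p}\to\bar C$ commuting with the differentials. The words occurring in $\Phi(c)$ have length at most $p|V|$. Hence $\Theta_j$ vanishes on $Y_0\otimes\bar C^{\otimes p}$.

We return to the usual gradings by multiplying $w\otimes\tau_1\otimes\dots\otimes\tau_p$ by $(-1)^{\sum_a a\dim\tau_a}$. This sign converts one differential into the other. It also converts one action of $G$ into the other, since $p-1$ is even. We obtain an invariant chain map
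$$\Theta_j:W\otimes C^{\otimes p}\to C$$
of degree $-j(p-1)$. It is the restriction to $K$ of the corresponding map for $\Delta$.

For $y\in H^*(K)$, we write $\theta_j(y)\in H^*_G(K^p)$ for the class of $y\circ\Theta_j$.

**3.3) Lemma** — *We have $D^*\theta_j(y)=e^jy$.*

*Proof:* Let $\mathcal H$ be the complex of invariant maps $W\otimes C_*(\Delta)\to C_*(\Delta)$ that send $W\otimes\sigma$ into $C_*(\sigma)$ for every $\sigma$. By lemma 2.4, $F=\Theta_jD$ is a cycle of $\mathcal H$. So is $F'(w\otimes c)=\alpha_j(w)\,c$.

These two maps agree on $W\otimes x$ for every vertex $x$. Indeed $\Phi(x^{\otimes p})=x\otimes\zeta$. Moving $x$ past a word of odd length cancels the minus sign in $\Theta_j$, and lemma 2.2 (2) applies.

Composition with the augmentation maps $\mathcal H$ onto $\operatorname{Hom}_G(W\otimes C_*(\Delta),\mathbf F_p)$. The kernel has a finite filtration indexed by the simplices $\sigma$. Up to shift, its quotients are the complexes of linear maps from the coinvariants $W_G$ to $\ker(C_*(\sigma)\to\mathbf F_p)$, and these are acyclic. The surjection is therefore a quasi-isomorphism.

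Since $\Delta$ is contractible, a homology class of $\mathcal H$ is determined by its restriction to one vertex. So $F-F'$ is a boundary in $\mathcal H$. Every element of $\mathcal H$ restricts to $K$, and the lemma follows.

**3.4)** *Evaluation on a cycle* — For an $n$-cycle $z$ of $K$, evaluation on the invariant cycle $z^{\otimes p}$ gives a map
$$\pi_z:H_G^*(K^p)\to H^{*-pn}(G).$$
It is $H^*(G)$-linear up to Koszul signs.

**3.5) Lemma** — *There is a sign $\delta$, depending only on $n$ and $p$, such that*
$$\pi_z\theta_j(y)=\delta\,\langle y,T_r(z)\rangle\,e^{j-n-2r}$$
*for every $y$ of degree $n-2r(p-1)$ with $r\geq0$. If $y$ has degree greater than $n$, then $\pi_z\theta_j(y)=0$.*

*Proof:* Represent $y$ by a cocycle, and put $\eta=(y\otimes\mathrm{id})\Phi(z^{\otimes p})$. This is a cycle of $Y^G$. It vanishes when $\deg y>n$, because an intersection of $n$-simplices has dimension at most $n$. This gives the last assertion.

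Otherwise $\eta$ has length $l(p-1)$, where $l=n+1+2r$, and $\lambda_l(\eta)=\langle y,T_r(z)\rangle$. The class $\pi_z\theta_j(y)$ is represented by
$$w\mapsto\delta\,\alpha_{j+1}(w\eta).$$
The sign $\delta$ collects the signs of 3.2 and the sign for moving $w$ past $\sigma$. Here $w$ has odd length and the number of vertices of $\sigma$ has the parity of $n+1$, so $\delta$ depends only on $n$ and $p$.

By lemma 2.6, $\eta=\lambda_l(\eta)\zeta^l+\partial b$ with $b\in Y^G$. Since $\alpha_{j+1}\partial=0$, we have $\alpha_{j+1}(w\,\partial b)=\pm\alpha_{j+1}(\partial w\cdot b)$. The cochain $w\mapsto\alpha_{j+1}(wb)$ is invariant, and it vanishes on $Y_0$ because $j$ is large. The term $\partial b$ thus contributes a coboundary. Finally $\alpha_{j+1}(w\zeta^l)=\alpha_{j+1-l}(w)$, which represents $e^{j-n-2r}$.

**3.6)** *Proof of theorem 1.4* — Assertion (1) is lemma 2.6, which also gives assertion (2) for $r=0$.

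Let $r\ge1$, and let $x$ have degree $d=n-2r(p-1)$. Write $uR=\sum_ku_ky_k$, where the $u_k\in H^*(G)$ have odd degree and the $y_k\in H^*(K)$ are homogeneous. By formula (3), lemma 3.3 and fact (a),
$$e^j\,\mathcal P(x)=c'\sum_{0\le2i\le d}(-1)^{hi}\,\theta_{j+d-2i}(P^ix)+\sum_ku_k\,\theta_j(y_k).$$

We apply $\pi_z$ to this equality. The result lies in degree $j(p-1)+p(d-n)$, which is even.

- The left-hand side gives zero, because $x^{\otimes p}$ vanishes on $z^{\otimes p}$ when $d\ne n$.
- Each term $u_k\,\theta_j(y_k)$ gives a product of two classes of odd degree in $H^*(G)$, which is zero.
- The remaining terms are computed by lemma 3.5, with $r-i$ in place of $r$. Those with $i>r$ vanish, and the others are multiples of the same non-zero class $e^{j+d-n-2r}$.

Since $P^ix=0$ for $2i>d$, we obtain
$$\sum_{i=0}^r(-1)^{hi}\,\langle P^ix,T_{r-i}(z)\rangle=0 .$$
By formula (2), this says that $\sum_{i=0}^r\langle P^ix,S_{r-i}(z)\rangle=0$. Induction on $r$ now gives
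$$\langle x,S_r(z)\rangle=-\sum_{i=1}^r\langle\chi(P^{r-i})P^ix,z\rangle=\langle\chi(P^r)x,z\rangle .$$
This is assertion (2).
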